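# Glauber dynamics on trees: Critical exponents and the exact region of fast mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the spectral gap and the log-Sobolev constant of the Glauber dynamics for the Ising model on a regular tree, under the worst boundary condition, at all inverse temperatures $\beta$ up to and including the spin-glass critical point $\beta_1$. On a tree with $m$ levels and external field $h$, both are of order $L^{-2}$, where $L=\min\{m,(\beta_1-\beta+h^2)^{-1}\}$. In particular, the critical dynamics with free boundary has relaxation time $\Theta(m^2)$ and mixing time $\Theta(m^3)$. We also find the leading-order growth rate of the relaxation time just beyond $\beta_1$, and a necessary and sufficient condition on $(\beta,h)$ for the two constants to stay bounded away from zero under all boundary conditions.

## 1 Introduction

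In this paper we study how the Glauber dynamics on a regular tree slows down as it leaves the regime of fast mixing, and where exactly that regime ends.

Let $T$ be the complete $b$-ary tree with $m$ levels and $n$ vertices, where $b\ge2$. The Ising model on $T$ at inverse temperature $\beta$ and external field $h$ is the distribution
$$\mu(\sigma)\propto\exp\Big(\beta\sum_{xy}\sigma_x\sigma_y+\beta h\sum_x\sigma_x\Big),\qquad\sigma\in\{\pm1\}^T .$$
A *boundary condition* $\tau$ gives each leaf $b$ further children with fixed spins, whose edges are included in the first sum. Without these children the boundary is *free*. In the (heat-bath) *Glauber dynamics*, each spin is resampled at rate one from its conditional distribution given the others. We measure its speed by the spectral gap $c_{\rm gap}$ and the log-Sobolev constant $c_{\rm sob}$ (see Section 2), and we write $c^*_{\rm gap}$ and $c^*_{\rm sob}$ for their minima over $\tau$.

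### 1.1 The Ising model on trees

Put $\theta=\tanh\beta$ and $\lambda=b\theta^2$. The *spin-glass critical point* $\beta_1$ is defined by $\lambda=1$. At zero field, the free Gibbs measure on the infinite tree is extremal exactly when $\beta\le\beta_1$ [5]. Berger, Kenyon, Mossel and Peres [1] showed that, with free boundary and $h=0$, the gap is $\Omega(1)$ for $\beta<\beta_1$ and exponentially small in $m$ for $\beta>\beta_1$. They asked for its order at $\beta_1$ [1, Problem 1].

Martinelli, Sinclair and Weitz [11] proved that $c_{\rm gap}$ and $c_{\rm sob}$ are both $\Omega(1)$ in two situations:

(i) the boundary condition is arbitrary, and either $\beta<\beta_1$ or $|h|$ exceeds the critical field $h_c(\beta)$ for uniqueness;

(ii) the boundary condition is all-$(+)$.

Part (ii) is optimal as it stands. Part (i) does not give the order of the constants as $\beta\uparrow\beta_1$, and it does not cover $\beta\ge\beta_1$, $|h|\le h_c(\beta)$. The method has since been extended to other graphs, models and dynamics [2, 3, 6, 15], always away from the critical point.

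The best results we know at and near $\beta_1$ are those of Ding, Lubetzky and Peres [7], for $h=0$. At $\beta_1$ they proved that the inverse gap and the mixing time are at most $m^{O(1)}$ under any boundary condition. For the free boundary they proved lower bounds of order $m^2$ and $m^3$ respectively. Slightly above $\beta_1$ they showed that $\log c_{\rm gap}^{-1}$ is of order $(\beta-\beta_1)m+\log m$ for the free boundary. The exponents were left open.

### 1.2 Main results and techniques

Fix $b$ and a bound $H$ on $|h|$. The constants $c,C,\varepsilon_0>0$ below depend only on $b$ and $H$. Our first result is the sharp form of part (i) in the whole range $\beta\le\beta_1$.

**Theorem 1.1.** *Let $\beta\le\beta_1$ and $L=\min\{m,(\beta_1-\beta+h^2)^{-1}\}$. Then*
$$cL^{-2}\le c^*_{\rm sob}\le c^*_{\rm gap}\le CL^{-2}.$$
*The lower bound also holds for the free boundary, and when $h=0$ so does the upper bound.*

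**Corollary 1.2.** *At $\beta=\beta_1$, with $h=0$ and free boundary, $c_{\rm gap}^{-1}$ and $c_{\rm sob}^{-1}$ are $\Theta(m^2)$ and the mixing time is $\Theta(m^3)$. The upper bounds hold for every boundary condition and field.*

Our second result continues this picture across the critical point.

**Theorem 1.3.** *Let $0<\varepsilon=\log\lambda\le\varepsilon_0$ and $L=\min\{m,1/\varepsilon\}$. For every boundary condition, and for the free boundary,*
$$c_{\rm gap}^{-1}\le c_{\rm sob}^{-1}\le CL^2\exp\big(\varepsilon m+C\varepsilon^{7/6}m\big).$$
*For the free boundary and $h=0$ we have $c_{\rm gap}^{-1}\ge cL^2e^{\varepsilon m}$.*

Thus the two bounds agree up to constants whenever $\varepsilon=O(m^{-6/7})$.

Our third result replaces the hypothesis of part (i) by a necessary and sufficient one. Let $F(u)=\operatorname{artanh}(\theta\tanh u)$. Consider real numbers $u_x$, indexed by the vertices of depth at most $k$, such that $u_x=\beta h+\sum_{y\text{ child of }x}F(u_y)$ at depth less than $k$ and $|u_x-\beta h|\le b\beta$ at depth $k$. Define
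$$W_k=\max_{(u_x)}\ \sum_{y\text{ of depth }k}\ \prod_zF'(u_z)^2,\qquad\Lambda(\beta,h)=\lim_{k\to\infty}W_k^{1/k},$$
where $z$ runs over the path from the root to $y$, root excluded. The limit exists because $W_k$ is submultiplicative.

**Theorem 1.4.** *For every $\beta>0$ and $h$, the following are equivalent:*

*(a) $\inf_mc^*_{\rm gap}>0$;*

*(b) $\inf_mc^*_{\rm sob}>0$;*

*(c) $\Lambda(\beta,h)<1$.*

*In a neighborhood of $(\beta_1,0)$ we have $\Lambda=bF'(u_*)^2$, where $u_*$ is the solution near $0$ of $u=\beta h+bF(u)$. There the threshold is the curve*
$$\beta=\beta_1+\frac{\beta_1^2}{\sqrt b\,(\sqrt b-1)^2}\,h^2+O(h^4).$$

**Remarks.** (i) In particular, the region found in [11] is not the full region of fast mixing. (ii) We do not determine the exact exponential rate of the gap at a fixed $\beta>\beta_1$, and we evaluate $\Lambda$ in closed form only near $(\beta_1,0)$.

We now outline the method. A block argument that loses a constant factor at each scale gives a polynomial bound with an uncontrolled exponent, so we avoid such a recursion. The martingale decomposition of [11] reduces the problem to bounding the covariance of a function with the spin at the root. We transport this spin down the tree, replacing it by weighted sums $Y_k$ over deeper and deeper levels.

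Each of $Y_0$ and $Y_\ell$ has squared correlation $O(1/\ell)$ with level $2\ell$. Our key estimate is that for their difference this improves to $O(\ell^{-4/3})$. The improvement is summable over dyadic scales, so the optimal Poincaré constant satisfies an inequality that bounds it by a small multiple of itself plus $O(m^2)$. This is similar in spirit to the Boltzmann–Gibbs principle of hydrodynamics [9]. To pass to entropy we linearize $f^2$, as in the martingale method of Lu and Yau [10], but only at depth of order $\log m$, where the error is negligible.

Section 2 fixes notation and Section 3 contains the spatial estimates. Sections 4 and 5 bound the gap and the log-Sobolev constant from below. Section 6 proves the matching bounds and Theorem 1.4. Four technical proofs are deferred to Section 7.

## 2 Preliminaries

We assume $H\ge\beta_1+1$, $0<\beta\le H$ and $|h|\le H$. Constants $c,C$ may change from line to line. We put $\lambda_+=\max\{\lambda,1\}$ and $\gamma=\beta_1-\beta+h^2$.

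### 2.1 Gibbs distributions on trees

We write $r$ for the root, $|x|$ for the depth of $x$, $p(x)$ for its parent, and $y\prec x$ if $y$ is a child of $x$. Level $k$ is the set $\{|x|=k\}$. The subtree rooted at $x$ is $T_x$, and $B_{x,k}$ consists of its top $k$ levels. For $A\subseteq T$, $\mu_A$ denotes the conditional distribution, or expectation, given the spins outside $A$, and similarly for $\operatorname{Var}_A$ and $\operatorname{Cov}_A$. Norms are in $L^2(\mu)$, and $\mathcal F_k$ is the $\sigma$-field of the spins at depth less than $k$.

Call an Ising measure on $T$ *admissible* if it has coupling $\beta$ and field $\beta h$ at every site, plus extra fields of absolute value at most $\beta$ at the root and at most $b\beta$ at each leaf. This includes all boundary conditions and the free boundary. If $\mu$ is admissible, then so are $\mu_{T_x}$, $\mu_{B_{x,k}}$, and the marginal of $\mu$ on the top $k$ levels. Given any set of other spins, each spin takes either value with probability at least $c$.

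The *cavity field* $u_x$ is the field at $x$ plus $\sum_{y\prec x}F(u_y)$. Since $|F|\le\beta$, we have $|u_x|\le C$. For $u$ in any range $|u|\le C$,
$$\kappa(u):=F'(u)=\theta\,\frac{1-\tanh^2u}{1-\theta^2\tanh^2u}\le\theta(1-cu^2).\tag{2.1}$$
The measure is a Markov chain indexed by $T$: for $x\ne r$,
$$\mu_{T_x}(\sigma_x)=\tanh(u_x+\beta\sigma_{p(x)})=a_x+\kappa_x\sigma_{p(x)},\qquad\kappa_x=\kappa(u_x),\quad|a_x|\le|u_x|.\tag{2.2}$$
For $y\in T_x$, let $K_{x,y}$ be the product of the $\kappa_z$ along the path from $x$ to $y$, with $x$ excluded. Put $K_y=K_{r,y}$, so that $\sum_{|y|=k}K_y^2\le\lambda^k$. Define
$$\xi_x=\sigma_x-\mu_{T_x}(\sigma_x),\qquad\zeta_x=\frac{\xi_x}{\operatorname{Var}_{T_x}(\sigma_x)},\qquad Y_k=\sum_{|x|=k}K_x\zeta_x,$$
with $Y_k=0$ if there is no level $k$. The $\xi_x$ are orthogonal, as are the $\zeta_x$, and by (2.2)
$$\sigma_y-\mu(\sigma_y)=\sum_{x:\,y\in T_x}K_{x,y}\,\xi_x.\tag{2.3}$$
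For $y\in T_x$, the quantities $K_{x,y}$ and $\zeta_y$ are the same under $\mu_{T_x}$ as under $\mu$.

### 2.2 The Glauber dynamics

Let $\mathcal D_A(f)=\sum_{x\in A}\mu[\operatorname{Var}_{\{x\}}f]$ and $\mathcal D=\mathcal D_T$. Then
$$c_{\rm gap}=\inf_f\frac{\mathcal D(f)}{\operatorname{Var}f},\qquad c_{\rm sob}=\inf_{f>0}\frac{\mathcal D(f)}{\operatorname{Ent}f^2},$$
where $\operatorname{Ent}g=\mu(g\log g)-\mu(g)\log\mu(g)$. We use the standard facts that $c_{\rm sob}\le c_{\rm gap}$ and that the mixing time is at most $Cc_{\rm sob}^{-1}\log n$; see [14] and [11, Theorem 2.1].

Let $P(m),S(m),R(m),Q(m)$ be the least constants such that, for all admissible measures with at most $m$ levels and all $f$,
$$\operatorname{Var}f\le P(m)\mathcal D(f),\qquad\operatorname{Ent}f^2\le S(m)\mathcal D(f),$$
$$\mu(f\zeta_r)^2\le R(m)\mathcal D(f),\qquad\mu(f^2\zeta_r)^2\le Q(m)\mu(f^2)\mathcal D(f).$$
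Each is bounded in terms of $m,b,H$. For any probability measure and any $|g|\le1$, factoring $f^2-\mu(f)^2$ gives
$$\operatorname{Cov}(f^2,g)^2\le16\,\mu(f^2)\operatorname{Var}f.\tag{2.4}$$
In particular, $Q(m)\le CP(m)$.

The decomposition of [11, Section 3.2] follows from the chain rule over levels, tensorization within a level, and convexity. It reads
$$\operatorname{Var}\mu(f|\mathcal F_k)\le\sum_{|x|<k}\mu\big[\operatorname{Var}_{T_x}(\mu_{T_x\setminus\{x\}}f)\big],$$
and it holds equally for entropy. Now $\operatorname{Var}_{T_x}(\mu_{T_x\setminus\{x\}}f)\le\mu_{T_x}(f\zeta_x)^2$, and $\operatorname{Ent}g\le\operatorname{Var}g/\mu(g)$. Hence
$$\operatorname{Var}\mu(f|\mathcal F_k)\le\sum_{|x|<k}\mu\big[\mu_{T_x}(f\zeta_x)^2\big],\qquad\operatorname{Ent}\mu(f^2|\mathcal F_k)\le\sum_{|x|<k}\mu\Big[\frac{\mu_{T_x}(f^2\zeta_x)^2}{\mu_{T_x}(f^2)}\Big].\tag{2.5}$$
A site has at most one ancestor in each level. Therefore
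$$P(m)\le\sum_{k\le m}R(k),\qquad S(m)\le\sum_{k\le m}Q(k),\tag{2.6}$$
$$\operatorname{Var}\mu(f|\mathcal F_k)\le kR(m)\mathcal D(f),\qquad\operatorname{Ent}\mu(f^2|\mathcal F_k)\le kQ(m)\mathcal D(f).\tag{2.7}$$

## 3 Spatial mixing estimates

### 3.1 Information about the root

Fix $k\ge1$. Let $Z$ be the spins at level $k$, and $Z_x$ those among them in $T_x$. For $|x|<k$, let $E_x^\pm$ be the law of $Z_x$ given $\sigma_x=\pm1$, and put
$$U_x=\tfrac12\log\frac{dE_x^+}{dE_x^-}(Z_x),\qquad I_x=(E_x^+-E_x^-)U_x=E_x^+\big[U_x(1-e^{-2U_x})\big].$$
Summing over the spins of the children gives the usual recursion
$$U_x=\sum_{y\prec x}\big[F(u_y+U_y)-F(u_y)\big],\tag{3.1}$$
where $U_y=\sigma_y\cdot\infty$ at level $k$. Thus $|U_x|\le C$, and so $cI_x\le E_x^\pm U_x^2\le CI_x$. By Bayes' rule, the mean of $\sigma_x$ given $Z$ and the spins outside $T_x$ is $\tanh(v+U_x)$, where $\tanh v=\mu_{T_x}(\sigma_x)$. Therefore
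$$\chi_x:=\mu(\zeta_x\mid Z,\text{ spins outside }T_x)\quad\text{satisfies}\quad\mu_{T_x}(\chi_x)=0,\quad\mu_{T_x}(\chi_x^2)\le CI_x.\tag{3.2}$$
Let $I(k)$ be the supremum of $I_r$ over admissible measures. Then $I_x\le I(k-|x|)$.

**Lemma 3.1.** *(i) $I(k)\le C\lambda_+^k/k$. (ii) If $\beta\le\beta_1$, then $I(k)\le Ck^{-1}e^{-c\gamma k}$.*

Part (i) is a version of estimates of Pemantle and Peres [13] and of Ding, Lubetzky and Peres [7]. The use of $I_x$ in tree recursions appears in [8]. We prove this lemma and the next in Section 7.

**Lemma 3.2.** *Let $1\le j\le k/2$, $\bar I=\max_{k/2\le i\le k}I(i)$, and $G=\mu(\sigma_r|Z)$. Order the sites at level $j$. Then $G-\mu(G)=G'+\sum_{|y|=j}\Delta_y$, where:*

*(a) $G'$ is $\mathcal F_j$-measurable, and $\log\mu(e^{tG'})\le Cj\lambda_+^j\bar I^2t^2$ for all $t$;*

*(b) $\Delta_y$ depends only on $\mathcal F_j$, on the subtrees preceding $T_y$, and on the sites of $T_y$ of depth at most $k$. Moreover $\mu_{T_y}(\Delta_y)=0$, $|\Delta_y|\le C\theta^j$, and $\mu_{T_y}(\Delta_y^2)\le C\theta^{2j}\bar I$.*

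Suppose $\mu(f^2)=1$. The entropy inequality $\mu(f^2g)\le\operatorname{Ent}f^2+\log\mu(e^g)$, applied to $\mu(f^2|\mathcal F_j)$ and $g=tG'$ and optimized over $t$, gives
$$\mu(f^2G')^2\le Cj\lambda_+^j\bar I^2\operatorname{Ent}\mu(f^2|\mathcal F_j).\tag{3.3}$$
We will twice use the elementary implication
$$0\le s\le\min\{2,\,s_1+s_2\},\quad s_1,s_2\ge0\quad\Longrightarrow\quad s^2\le4s_1^2+4s_2.\tag{3.4}$$

**Corollary 3.3.** *In the setting of Lemma 3.2, $\operatorname{Cov}(f^2,G)^2\le\eta\,\mu(f^2)\operatorname{Ent}f^2$, where $\eta=C\big(\lambda_+^j(j\bar I^2+\bar I)+\theta^j\big)$.*

**Proof.** Let $\mu(f^2)=1$ and $G''=\sum_y\Delta_y$. By (b), $\log\mu(e^{tG''})\le C\lambda^j\bar It^2$ for $|t|\le c\theta^{-j}$. The entropy inequality then gives
$$|\mu(f^2G'')|\le C(\lambda^j\bar I\operatorname{Ent}f^2)^{1/2}+C\theta^j\operatorname{Ent}f^2 .$$
Combine this with (3.3) and (3.4). ∎

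### 3.2 Transporting the root spin

The following is our key estimate.

**Theorem 3.4.** *If $\mu$ is admissible and $\lambda^\ell\le9$, then $\|\mu_{B_{r,2\ell}}(Y_0-Y_\ell)\|^2\le C\ell^{-4/3}$.*

The proof uses the fact, proved in Section 7, that a site can be magnetized only at the cost of reducing the weights $K$.

**Claim 3.5.** *If $\lambda^\ell\le9$, then $\sum_{|z|<\ell}K_z^2\,\mu(\sigma_z)^2\le C$.*

**Proof of Theorem 3.4.** If there is no level $2\ell$, the left side vanishes. Otherwise let $Z$ be the spins at that level. We must bound $\mu(g(Y_0-Y_\ell))$ for functions $g=g(Z)$ with $\|g\|=1$. By Lemma 3.1 and (3.2),
$$\mu_{T_y}(\chi_y^2)\le C/\ell\qquad(|y|\le\ell).\tag{3.5}$$

*Step 1: an exact expansion.* Let $\delta_y=\frac12(E_y^+-E_y^-)$ act on functions of $Z$ by integrating out $Z_y$. Then $\mu_{T_y}(g\zeta_y)=\delta_yg$.

Fix $z$ with $|z|<\ell$, and $s=\pm1$. For $y\prec z$, let $M_y^s$ integrate out $Z_y$ with its law given $\sigma_z=s$. Then $E_z^s=\prod_{y\prec z}M_y^s$, and (2.2) gives $M_y^{-s}=M_y^s-2s\kappa_y\delta_y$. Hence
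$$\delta_z=\frac s2\,(E_z^s-E_z^{-s})=\sum_{A\ne\emptyset}(-2s)^{|A|-1}\kappa_A\,\delta_A\prod_{y\notin A}M_y^s .$$
Here $A$ runs over sets of children of $z$, and a subscript $A$ denotes the product over $y\in A$.

Apply this identity to $g$, take $s=\sigma_z$, and average. The terms with $|A|=1$ add up to $\sum_{y\prec z}\kappa_y\mu(g\zeta_y)$. Multiplying by $K_z$ and summing over $z$, we obtain
$$\mu\big(g(Y_0-Y_\ell)\big)=\sum_{|z|<\ell}\ \sum_{|A|\ge2}c_{z,A}\,\mu\big(g\,\sigma_z^{|A|-1}\zeta_A\big),\qquad|c_{z,A}|\le CK_z.\tag{3.6}$$
Let $T_A=\bigcup_{y\in A}T_y$. Given $Z$ and the spins outside $T_A$, the subtrees $T_y$ with $y\in A$ are independent. So $\zeta_A$ may be replaced by $\chi_A$ in (3.6).

*Step 2: the terms with $|A|=2$.* Here we gain by averaging $\sigma_z$ as well. Let $j=\lfloor\frac13\log_b\ell\rfloor$, and let $a=a(z)$ be the ancestor of $z$ at distance $\min\{j,|z|\}$. Define
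$$t=\mu(\sigma_z\mid\text{the part of $Z$ outside $T_A$, and the spins outside }T_a),\qquad t^0=\mu_{T_a}(\sigma_z).$$
The function $\delta_Ag$ depends only on the part of $Z$ outside $T_A$, and $t$ does not depend on $T_A$. Therefore
$$\mu(g\sigma_z\zeta_A)=\mu(\sigma_z\,\delta_Ag)=\mu(t\,\delta_Ag)=\mu(g\,t\,\zeta_A)=\mu(g\,t\,\chi_A).$$
By (2.2), $t^0$ is a function of $\sigma_{p(a)}$ (a constant if $a=r$), and $|t^0-\mu(\sigma_z)|\le2\theta^j$.

Next, $\sigma_z-t^0=\sum_wK_{w,z}\xi_w$, where $w$ runs over the path from $a$ to $z$. For each such $w$, the conditioning that defines $t$ is coarser than the one that defines $\chi_w$. Hence
$$\|t-t^0\|\le\sum_wK_{w,z}\|\chi_w\|\le C\ell^{-1/2}.\tag{3.7}$$
Put
$$X_{z,A}=\begin{cases}\sigma_z^{|A|-1}\chi_A&|A|\ge3,\\ t^0\chi_A&|A|=2,\end{cases}\qquad\qquad X'_{z,A}=(t-t^0)\chi_A\quad(|A|=2).$$
Then (3.6) is at most $\|\sum c_{z,A}X_{z,A}\|+\|\sum c_{z,A}X'_{z,A}\|$ in absolute value.

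*Step 3: orthogonality.* For each $y\in A$, both $X_{z,A}$ and $X'_{z,A}$ are annihilated by $\mu_{T_y}$. So they are orthogonal to every function that does not depend on $T_y$.

It follows that the $X_{z,A}$ are pairwise orthogonal. If $z=z'$, take $y$ in the symmetric difference of $A$ and $A'$. If $z\ne z'$ and $|z|\le|z'|$, then $X_{z',A'}$ depends only on $T_{z'}$ and the ancestors of $z'$, and this set meets at most one subtree $T_y$ with $y\prec z$. Using (3.5), Claim 3.5, $\sum_{|z|<\ell}K_z^2\le9\ell$ and $\theta^{2j}\le9b^{-j}$, we get
$$\Big\|\sum c_{z,A}X_{z,A}\Big\|^2\le C\sum_{|z|<\ell}K_z^2\Big(\ell^{-3}+\big(\mu(\sigma_z)^2+\theta^{2j}\big)\ell^{-2}\Big)\le C\ell^{-4/3}.$$

The function $X'_{z',A'}$ depends only on $T_{a(z')}$ and the parent of $a(z')$. Unless $z\in T_{a(z')}$, this set again meets at most one $T_y$ with $y\prec z$. So $X'_{z,A}$ and $X'_{z',A'}$ are orthogonal unless $z\in T_{a(z')}$ and $z'\in T_{a(z)}$. In that case $z$ and $z'$ are within distance $2j$. Each term is therefore orthogonal to all but $Cb^{2j}\le C\ell^{2/3}$ others. By (3.5) and (3.7), $\|X'_{z,A}\|^2\le C\ell^{-3}$. Thus
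$$\Big\|\sum c_{z,A}X'_{z,A}\Big\|^2\le C\ell^{2/3}\cdot\ell\cdot\ell^{-3}=C\ell^{-4/3}.\qquad∎$$

## 4 Bounding the spectral gap

**Theorem 4.1.** *(i) If $\lambda^m\le3$, then $R(m)\le Cm$ and $P(m)\le Cm^2$.*

*(ii) If $0<\varepsilon=\log\lambda\le\varepsilon_0$, there is $\rho\in[\varepsilon,\varepsilon+C\varepsilon^{7/6}]$ such that $R(m)\le C\varepsilon^{-1}e^{\rho m}$ and $P(m)\le C\varepsilon^{-2}e^{\rho m}$ for all $m$.*

Both parts follow from a multiscale form of Theorem 3.4. In this section $\ell$ and $N$ denote powers of two.

**Lemma 4.2.** *Let $\lambda^N\le9$, and let $\mu$ be admissible with at most $m$ levels. Put $\Phi=Y_0-Y_N$ and $\Psi=\mu_{B_{r,2N}}(\Phi)$. Then*
$$|\mu(f(\Phi-\Psi))|\le C\sqrt{N\mathcal D(f)}\,\Big(1+\sum_{\ell<N}\ell^{-7/6}\sqrt{P(\min\{4\ell,m\})}\Big).$$

We first deduce the theorem.

**Proof of Theorem 4.1.** (i) Let $\alpha=\max_{k\le m}\sqrt{P(k)}/k$, which is finite. For $k\le m$, apply the lemma with $k\le N<2k$ to a measure with at most $k$ levels. Then $\Phi=\zeta_r$ and $\Psi=0$. Fix a threshold $\ell_0$. The terms with $\ell<\ell_0$ are bounded by a constant $C(\ell_0)$, and in the others $\sqrt{P(\min\{4\ell,m\})}\le4\ell\alpha$. Hence
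$$\sqrt{R(k)}\le\sqrt k\,\big(C(\ell_0)+C\ell_0^{-1/6}\alpha\big).$$
By (2.6), $\alpha\le C(\ell_0)+C\ell_0^{-1/6}\alpha$. Choosing $\ell_0$ so that $C\ell_0^{-1/6}\le\frac12$ gives $\alpha\le C$, and both bounds follow.

(ii) Let $N$ be the largest power of two with $\lambda^{2N}\le3$, so that $c\le\varepsilon N\le1$. Write $\zeta_r=Y_N+(\Phi-\Psi)+\Psi$. We bound the covariance of $f$ with each term:

- for $Y_N$, use the definition of $R$ in each subtree at level $N$, and Cauchy–Schwarz;
- for $\Phi-\Psi$, use Lemma 4.2 and part (i);
- for $\Psi$, use Theorem 3.4 and the definition of $P$.

For $k>N$ this yields
$$\sqrt{R(k)}\le e^{\varepsilon N/2}\sqrt{R(k-N)}+C\sqrt N+CN^{-2/3}\sqrt{P(k)}.\tag{4.1}$$
For $\rho\ge\varepsilon$, put $s_i=\max_{k\le iN}(R(k)e^{-\rho k}/N)^{1/2}$. By (i), $s_1\le C$. By (2.6), $P(k)\le Cs_i^2N^2e^{\rho k}$ for $k\le iN$. So (4.1) gives, for $iN<k\le(i+1)N$,
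$$(R(k)e^{-\rho k}/N)^{1/2}\le e^{-(\rho-\varepsilon)N/2}s_i+Ce^{-ci}+qs_{i+1},$$
where $q=CN^{-1/6}$ does not depend on $\rho$. Take $\varepsilon_0$ small enough that $q\le\frac12$, and define $\rho$ by $e^{-(\rho-\varepsilon)N/2}=1-q$. Then $\rho-\varepsilon\le C\varepsilon^{7/6}$ and $s_{i+1}\le s_i+Ce^{-ci}$. Thus the $s_i$ are bounded. ∎

**Proof of Lemma 4.2.** For $\ell\le N$ and $0\le i<N/\ell$, define
$$\Phi_{\ell,i}=Y_{i\ell}-Y_{(i+1)\ell},\qquad V_{\ell,i}=\{x:i\ell\le|x|<(i+2)\ell\},\qquad\Psi_{\ell,i}=\mu_{V_{\ell,i}}(\Phi_{\ell,i}).$$
Given $\mathcal F_{i\ell}$, the subtrees rooted at level $i\ell$ are independent and admissible. The function $\Psi_{\ell,i}$ is a sum, over their roots $x$, of $K_x$ times the centered function that Theorem 3.4 bounds for $\mu_{T_x}$. Hence
$$\|\Psi_{\ell,i}\|^2\le C\lambda^{i\ell}\ell^{-4/3}\le C\ell^{-4/3}.$$
Also $\|\Phi_{1,i}\|\le C$.

Write $V'_{\ell,i}=V_{2\ell,\lfloor i/2\rfloor}$, which contains $V_{\ell,i}$. Since $\Phi_{2\ell,i}=\Phi_{\ell,2i}+\Phi_{\ell,2i+1}$, we have the telescoping identity
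$$\Phi-\Psi=\sum_{i<N}\big(\Phi_{1,i}-\mu_{V_{1,i}}\Phi_{1,i}\big)+\sum_{\ell<N}\ \sum_{i<N/\ell}\big(\Psi_{\ell,i}-\mu_{V'_{\ell,i}}\Psi_{\ell,i}\big).$$
If $V$ is a union of at most $k$ consecutive levels, then $\mu_V$ is a product of admissible measures. By tensorization of the variance, for any $g$,
$$|\mu(f(g-\mu_Vg))|\le\|g\|\,\mu[\operatorname{Var}_Vf]^{1/2}\le\|g\|\sqrt{P(k)\mathcal D_V(f)}.$$
For fixed $\ell$, each site lies in $V'_{\ell,i}$ for at most four values of $i$. By Cauchy–Schwarz over $i$, scale $\ell$ contributes at most
$$C\Big(\frac N\ell\,\ell^{-4/3}\,P(\min\{4\ell,m\})\,\mathcal D(f)\Big)^{1/2}.$$
In the same way, the first sum contributes at most $C\sqrt{N\mathcal D(f)}$. ∎

## 5 Bounding the log-Sobolev constant

The general comparison of $c_{\rm sob}$ with $c_{\rm gap}$ on trees [11, Theorem 5.7] loses a factor $m$. We show that nothing is lost here.

**Theorem 5.1.** *(i) If $\lambda^m\le3$, then $S(m)\le Cm^2$.*

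*(ii) In the setting of Theorem 4.1(ii), $S(m)\le C\varepsilon^{-2}e^{\rho m}$.*

*(iii) If $\beta\le\beta_1$ and $\gamma>0$, then $S(m)\le C\gamma^{-2}$.*

This gives the lower bounds on $c_{\rm sob}$ in Theorems 1.1 and 1.3, and hence the upper bounds in Corollary 1.2. The main step is the following.

**Lemma 5.2.** *If $1\le j\le k/2$ and $\lambda^k\le3$, then*
$$Q(m)\le C\big[P(k)+R(m)+\theta^jP(m)+(j/k)^2Q(m)\big].$$

**Proof.** Let $\mu(f^2)=1$ and $G=\mu_{B_{r,k}}(\sigma_r)$. Applying (2.4) under $\mu_{B_{r,k}}$ gives
$$\mu(f^2(\sigma_r-G))^2\le16P(k)\mathcal D(f).$$
If there is no level $k$, then $G$ is constant and we are done. Otherwise decompose $G$ as in Lemma 3.2. Here $\bar I\le C/k$. By (3.3) and (2.7),
$$\mu(f^2G')^2\le C(j/k)^2Q(m)\mathcal D(f).$$
For $|y|=j$, put $\bar f=\mu_{T_y}(f)$. Since $\mu_{T_y}(\Delta_y)=0$,
$$\mu(f^2\Delta_y)=2\mu\big[\bar f\,\mu_{T_y}(f\Delta_y)\big]+\mu\big[(f-\bar f)^2\Delta_y\big].$$
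The last term is at most $C\theta^jP(m)\mathcal D_{T_y}(f)$ in absolute value. Within $T_y$, the function $\Delta_y$ depends only on the top $k$ levels. So Cauchy–Schwarz and (2.7), applied to $\mu_{T_y}$, give
$$\mu\big[\mu_{T_y}(f\Delta_y)^2\big]\le C\theta^{2j}\bar I\cdot kR(m)\mathcal D_{T_y}(f)\le C\theta^{2j}R(m)\mathcal D_{T_y}(f).$$
Now sum over the $b^j$ sites $y$, using $\|\bar f\|\le1$ and $b^j\theta^{2j}\le3$:
$$\sum_y|\mu(f^2\Delta_y)|\le C\sqrt{R(m)\mathcal D(f)}+C\theta^jP(m)\mathcal D(f).$$
Since $|\operatorname{Cov}(f^2,\sigma_r)|\le2$, the lemma follows from (3.4). ∎

**Proof of Theorem 5.1.** In case (i) put $N=m$ and $E=1$. In case (ii) put $N=\lfloor1/\varepsilon\rfloor$ and $E=e^{\rho m}$. In both cases $\lambda^N\le3$, $R(m)\le CNE$ and $P(m)\le CN^2E$. We claim that $Q(m)\le CNE$.

Let $j\le1+C\log N$ be the least positive integer with $\theta^j\le1/N$. Let $k=k_0j$, where the constant $k_0$ is large enough that the last term in Lemma 5.2 is at most $Q(m)/2$. If $N$ exceeds a suitable constant, then $k\le\sqrt N$. In that case $P(k)\le CN$, and the lemma gives the claim. For bounded $N$, the claim follows from $Q(m)\le CP(m)$. Parts (i) and (ii) now follow from (2.6).

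For (iii), apply Corollary 3.3 with $j=\lfloor k/2\rfloor$. By Lemma 3.1(ii) and $\theta^2\le\frac12$, its conclusion holds with
$$\eta=\eta_k:=Ck^{-1}e^{-c\gamma k}.$$
For $k=1$ the same conclusion is Pinsker's inequality. Put $G_{x,k}=\mu_{B_{x,k}}(\sigma_x)$. With $k$ running over powers of two,
$$\operatorname{Cov}_{T_x}(f^2,\sigma_x)=\mu_{T_x}\big[\operatorname{Cov}_{\{x\}}(f^2,\sigma_x)\big]+\sum_k\mu_{T_x}\big[\operatorname{Cov}_{B_{x,2k}}(f^2,G_{x,k})\big].$$
Let $e_x$ be the term of $x$ in the second sum of (2.5). Apply (2.4) to the first covariance on the right. To the others apply Corollary 3.3 and the definition of $S(2k)$ under $\mu_{B_{x,2k}}$. The Cauchy–Schwarz and Minkowski inequalities give
$$\sqrt{e_x}\le C\sqrt{\mathcal D_{\{x\}}(f)}+C\sum_k\sqrt{\eta_kS(2k)\mathcal D_{B_{x,2k}}(f)}.$$
Each site lies in at most $2k$ of the blocks $B_{x,2k}$, and $S(2k)\le Ck^2$ by (i). Taking the $\ell^2$ norm over $x$ and using (2.5), we get
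$$\sqrt{\operatorname{Ent}f^2}\le C\Big(1+\sum_{k=1,2,4,\dots}ke^{-c\gamma k}\Big)\sqrt{\mathcal D(f)}\le C\gamma^{-1}\sqrt{\mathcal D(f)}.\qquad∎$$

## 6 Matching bounds and the region of fast mixing

### 6.1 Linear test functions

As in [7], we test the gap on weighted sums $f=\sum_yw_y\sigma_y$. We have $\mathcal D(f)\le\sum_yw_y^2$, so (2.3) gives
$$c_{\rm gap}^{-1}\ge c\,\frac{\sum_x\big(\sum_{y\in T_x}w_yK_{x,y}\big)^2}{\sum_yw_y^2}.\tag{6.1}$$
The next lemma, proved in Section 7, allows us to replace real boundary fields by spins. Interpolating between boundary conditions in this way is an idea from [4].

**Lemma 6.1.** *For every admissible $\mu$, there is a boundary condition $\tau$ on the same tree whose weights satisfy $cK_{x,y}\le K^\tau_{x,y}\le CK_{x,y}$ for all $x$ and $y\in T_x$.*

**Completion of the proofs of Theorems 1.1 and 1.3.** Suppose that $u_*=\beta h+bF(u_*)$. The extra field $bF(u_*)$ at the leaves gives an admissible measure with $u_x\equiv u_*$. For $h=0$ and $u_*=0$ this is the free measure.

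Put $\Lambda_*=b\kappa(u_*)^2$, and let $N\le m$. Take $w_y=\kappa(u_*)^{|y|}$ for $|y|<N$, and $w_y=0$ otherwise. Both for this measure and for the boundary condition of Lemma 6.1, inequality (6.1) gives
$$c_{\rm gap}^{-1}\ge c\,\frac{\sum_{i<N}\Lambda_*^{-i}\big(\sum_{i\le k<N}\Lambda_*^k\big)^2}{\sum_{k<N}\Lambda_*^k}.\tag{6.2}$$

Consider Theorem 1.1. The function $f=\sigma_r$ shows that $c_{\rm gap}\le1$, so we may assume that $\gamma$ is small. Since $bF'(0)=\sqrt b>1$ at $\beta_1$, there is then a solution with $|u_*|\le C|h|$. It satisfies $1-C\gamma\le\Lambda_*\le1$. With $N=\lceil L\rceil$ we have $\Lambda_*^N\ge c$, and (6.2) gives $c_{\rm gap}^{-1}\ge cL^2$.

For Theorem 1.3, take $\Lambda_*=\lambda$ and $N=m$, and keep only the terms with $i<L/2$. This gives
$$c_{\rm gap}^{-1}\ge cL\sum_{k<m}\lambda^k\ge cL^2e^{\varepsilon m}.\qquad∎$$

The remaining assertion of Corollary 1.2, that the mixing time at $\beta_1$ with free boundary and $h=0$ is at least $cm^3$, is [7, Theorem 3] in continuous time.

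### 6.2 Proof of Theorem 1.4

In this subsection constants may also depend on $\beta$ and $h$. Note that $W_k$ is the supremum of $\sum_{|y|=k}K_y^2$ over admissible measures. Clearly (b) implies (a).

*(a) implies (c).* Taking $w_y=K_y$ in (6.1) shows that $\sum_yK_y^2\le C$ for every boundary condition. By Lemma 6.1, $\sum_yK_y^2\le C_1$ for every admissible measure. Let $t_k=\sum_{|y|\ge k}K_y^2$. Applying this bound in each subtree at level $k$ gives $t_k\le C_1(t_k-t_{k+1})$. Hence $W_k\le C_1(1-1/C_1)^k$ and $\Lambda<1$.

*(c) implies (b).* We first bound $I(k)$ by revealing the spins at level $k$ in a uniformly random order, a device familiar from [12]. Suppose that $i$ of them have been revealed. The conditional law of the top $k$ levels is then admissible.

For an unrevealed site $y$, the Markov property bounds its conditional covariance with $\sigma_r$ by that of $p(y)$. By (2.3), the squares of these covariances sum to at most $bW_{k-1}$. So the next increment of the conditional mean of $\sigma_r$ has mean square at most $CW_{k-1}/(b^k-i)$. Summing over $i$ gives
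$$\operatorname{Var}\mu(\sigma_r|Z)\le CkW_{k-1}.$$
Since $\mu(\sigma_r|Z)=\tanh(u_r+U_r)$ has mean $\tanh u_r$, its variance is at least $cI_r$. Thus $\Lambda<1$ implies $I(k)\le Ce^{-ck}$.

Now apply Corollary 3.3 with $j$ a small fixed fraction of $k$. This gives $\eta\le Ce^{-ck}$. If $f$ does not depend on $B_{r,k}$, then $\operatorname{Cov}(f^2,\sigma_r)=\operatorname{Cov}(f^2,G)$. Therefore
$$\operatorname{Ent}\mu_{T\setminus\{r\}}(f^2)\le C\operatorname{Cov}(f^2,G)^2/\mu(f^2)\le Ce^{-ck}\operatorname{Ent}f^2 .$$
This holds for every admissible measure, and in particular for every $\mu_{T_x}$.

Let $p>0$ be a lower bound on all conditional single-spin probabilities. By [11, Theorem 3.4], if the last inequality holds for all $\mu_{T_x}$ with constant $(p/(2k+1))^2$, then every $f$ satisfies
$$\operatorname{Ent}f^2\le4\sum_x\mu[\operatorname{Ent}_{B_{x,k}}f^2].$$
Fixing $k$ large, we obtain $c_{\rm sob}^{-1}\le4kS(k)$ for all $m$ and $\tau$.

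*The formula near $(\beta_1,0)$.* The choice $u_x\equiv u_*$ shows that $\Lambda\ge\Lambda_*$. For the converse, put
$$s=\frac{2\kappa'(u_*)}{\kappa(u_*)(b\kappa(u_*)-1)},\qquad\varphi(u)=1+s(u-u_*),$$
$$\psi(u)=\kappa(u)^2\varphi(u)-\Lambda_*\big[1/b+s(F(u)-F(u_*))\big].$$
Then $\psi(u_*)=\psi'(u_*)=0$. As $(\beta,h)\to(\beta_1,0)$, we have $u_*,s\to0$. So $\psi$ converges in $C^2$, on the bounded range of cavity fields, to $\kappa^2-\theta^2$. This limit has a strict, nondegenerate global maximum at $0$. Hence near $(\beta_1,0)$ we have $\psi\le0$ and $\frac12\le\varphi\le2$ on that range.

Summing $\psi(u_y)\le0$ over the children of $x$ gives
$$\sum_{y\prec x}\kappa(u_y)^2\varphi(u_y)\le\Lambda_*\varphi(u_x).$$
Iterating, $W_k\le4\Lambda_*^k$, so $\Lambda=\Lambda_*$. Finally, $\Lambda_*$ is smooth and even in $h$, and
$$\Lambda_*=\lambda\big(1-2(1-\theta^2)u_*^2+O(u_*^4)\big),\qquad u_*=-\frac{\beta h}{b\theta-1}+O(h^3),\qquad\frac{d\lambda}{d\beta}=2b\theta(1-\theta^2).$$
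The implicit function theorem gives the stated curve. ∎

## 7 Proofs deferred from earlier sections

### 7.1 Proof of Lemma 3.1

Let $g_y(U)=F(u_y+U)-F(u_y)$. By (3.1) and (2.2), for $|x|\le k-2$,
$$I_x=\sum_{y\prec x}\kappa_y(E_y^+-E_y^-)g_y(U_y)=\sum_{y\prec x}\kappa_yE_y^+\big[g_y(U_y)(1-e^{-2U_y})\big].$$
Both $g_y(U)$ and $1-e^{-2U}$ have the sign of $U$. By (2.1) and $|\int_0^U(u+v)^2dv|\ge|U|^3/12$, we have $|g_y(U)|\le\theta|U|(1-cU^2)$.

Put $w=U_y(1-e^{-2U_y})$. Then $0\le w\le CU_y^2$ and $E_y^+w=I_y$. By Jensen's inequality,
$$I_x\le\theta\sum_{y\prec x}\kappa_yE_y^+[w-cw^2]\le\theta\sum_{y\prec x}\kappa_y\frac{I_y}{1+cI_y}.\tag{7.1}$$
Hence $1/I(k+1)\ge(1/I(k)+c)/\lambda_+$. Since $I(1)\le C$, part (i) follows.

For (ii), let $Z$ be at level $k+2$, and let $x\prec r$. Then $u_x=\beta h+\sum_{y\prec x}F(u_y)$ and $|F(u)|\le|u|$. So $x$ or one of its children has cavity field at least $\beta|h|/(b+1)$ in absolute value. By (2.1),
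$$\kappa_x\sum_{y\prec x}\kappa_y\le\lambda(1-c\beta^2h^2).$$
Applying (7.1) twice gives
$$I(k+2)\le\lambda^2(1-c\beta^2h^2)I(k)\le e^{-c\gamma}I(k).$$
The last step uses $1-\lambda\ge c$ when $\beta\le\beta_1/2$, and $1-\lambda\ge c(\beta_1-\beta)$ otherwise. Now use (i) for about half of the levels and this inequality for the rest. ∎

### 7.2 Proof of Lemma 3.2

We have $G=\tanh(u_r+U_r)$ and $0<F'\le\theta$. By (3.1), when the rest of $Z$ is fixed, $G$ is a $\theta^{|x|}$-Lipschitz function of $U_x$.

Reveal the spins at depth less than $j$ one at a time, level by level. Then reveal the subtrees $T_y$ with $|y|=j$, one at a time. Let $G'$ be the sum of the first group of martingale increments of $G$, and let the $\Delta_y$ be the remaining increments.

When $x$ is reached, $T_x$ is conditionally independent of its complement, given what has been revealed. Averaging out the unrevealed spins outside $T_x$ therefore leaves a $\theta^{|x|}$-Lipschitz function $g(U_x)$.

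For $|x|<j$, the two possible values of the increment differ by
$$|(E_x^+-E_x^-)g(U_x)|=\big|E_x^+\big[(g(U_x)-g(0))(1-e^{-2U_x})\big]\big|\le\theta^{|x|}I_x\le\theta^{|x|}\bar I.$$
Since $\sum_{|x|<j}\theta^{2|x|}\le j\lambda_+^j$, Hoeffding's lemma gives (a).

For $|y|=j$, the increment is $\Delta_y=g(U_y)-\mu_{T_y}g(U_y)$. Part (b) follows from $|U_y|\le C$ and $E_y^\pm U_y^2\le C\bar I$. ∎

### 7.3 Proof of Claim 3.5

Let $A_k$, $B_k$ and $M_k$ be $\lambda_+^{-k}$ times the sums over level $k$ of $K_z^2$, $K_z^2u_z^2$ and $K_z^2\mu(\sigma_z)^2$, respectively. By (2.1), $\kappa_z^2(1+cu_z^2)\le\theta^2$. So $A_k+cB_k\le A_{k-1}$, and therefore $\sum_{k\ge1}B_k\le C$.

By (2.2) and convexity,
$$\mu(\sigma_z)^2\le\frac{u_z^2}{1-\theta}+\theta\,\mu(\sigma_{p(z)})^2 .$$
Hence $M_k\le B_k/(1-\theta)+\theta M_{k-1}$, with $M_0\le1$. It follows that $\sum_kM_k\le C$. Since $\lambda_+^k\le9$ for $k<\ell$, the claim follows. ∎

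### 7.4 Proof of Lemma 6.1

The extra field at the root does not affect the weights, so we discard it. Define the *message* of $x\in T$ to be $v_x=F(u_x)$. For a boundary site, let the message be $1/b$ times the extra field at its parent; it lies in $[-\beta,\beta]$. Under a boundary condition $\tau$, a boundary site $x$ sends the message $\beta\tau_x$.

Let $d(x)$ be the distance from $x$ to the boundary sites below it. By induction on $d(x)$, we construct two spin assignments $\tau_x^\pm$ to those sites. The messages $v_x^\pm$ they produce at $x$ will satisfy
$$v_x^-\le v_x\le v_x^+,\qquad v_x^+-v_x^-\le2\beta\theta^{d(x)}.$$
For a boundary site, take the two possible spins. For $x\in T$, start with $\tau_y^-$ below every child $y$, and switch the children to $\tau_y^+$ one at a time. The message at $x$ increases from at most $v_x$ to at least $v_x$, in steps of size at most $2\beta\theta^{d(x)}$. Let $\tau_x^\pm$ be two consecutive assignments whose messages bracket $v_x$.

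Take $\tau=\tau_r^+$. Below every site $x$ it coincides with $\tau_x^+$ or $\tau_x^-$. Hence $|u_x^\tau-u_x|\le2b\beta\theta^{d(x)-1}$ for $x\in T$. These errors have bounded sum along any downward path, and $\log\kappa$ is Lipschitz on bounded sets. The lemma follows. ∎

## References

[1] N. Berger, C. Kenyon, E. Mossel and Y. Peres, "Glauber dynamics on trees and hyperbolic graphs," *Probab. Theory Related Fields* **131** (2005), 311–340.

[2] A. Bianchi, "Glauber dynamics on nonamenable graphs: Boundary conditions and mixing time," *Electron. J. Probab.* **13** (2008).

[3] A. Blanca, Z. Chen, D. Štefankovič and E. Vigoda, "The Swendsen–Wang dynamics on trees," *Random Structures & Algorithms* **62** (2023).

[4] P. Bleher and N. Ganikhodjaev, "On pure phases of the Ising model on the Bethe lattices," *Theory Probab. Appl.* **35** (1990).

[5] P. Bleher, J. Ruiz and V. Zagrebnov, "On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice," *J. Statist. Phys.* **79** (1995), 473–482.

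[6] Z. Chen, A. Galanis, L. A. Goldberg, X. Mifsud, P. Smolarova and X. Zhang, "Fast mixing for low-temperature Potts models via Poisson trees," arXiv:2607.29495 (2026).

[7] J. Ding, E. Lubetzky and Y. Peres, "Mixing time of critical Ising model on trees is polynomial in the height," *Comm. Math. Phys.* **295** (2010), 161–207.

[8] M. Formentin and C. Külske, "A symmetric entropy bound on the non-reconstruction regime of Markov chains on Galton–Watson trees," *Electron. Commun. Probab.* **14** (2009).

[9] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[10] S. L. Lu and H. T. Yau, "Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics," *Comm. Math. Phys.* **156** (1993), 399–433.

[11] F. Martinelli, A. Sinclair and D. Weitz, "Glauber dynamics on trees: Boundary conditions and mixing time," *Comm. Math. Phys.* **250** (2004), 301–334; arXiv:math/0307336.

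[12] A. Montanari, "Estimating random variables from random sparse observations," *European Trans. Telecommunications* **19** (2008).

[13] R. Pemantle and Y. Peres, "The critical Ising model on trees, concave recursions and nonlinear capacity," *Ann. Probab.* **38** (2010).

[14] L. Saloff-Coste, "Lectures on finite Markov chains," Lecture Notes in Mathematics **1665**, Springer, 1997, 301–413.

[15] A. Sly and Y. Zhang, "The Glauber dynamics of colorings on trees is rapidly mixing throughout the nonreconstruction regime," *Ann. Appl. Probab.* **27** (2017), 2646–2674.
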